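\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\greedy}{\texttt{greedy-fb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Greedy approximations for fuzzy $k$-means\\ with any number of centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper studies fuzzy $k$-means (also called fuzzy $c$-means) on $n$ points in $\bbR^d$,
  with both $k$ and $d$ part of the input.
  The basic method is greedy: add, swap, and drop centers under a price,
  and then delete the surplus centers one at a time.
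  For every fixed fuzzifier $m>1$, the main results are as follows.
  \begin{itemize}
    \item
      The method finds exactly $k$ centers whose cost is within a constant factor of optimal,
      in deterministic polynomial time.
      This answers a question of Bl\"omer, Brauer, and Bujna;
      the best previous factor was $\cO(k^{m-1})$.
    \item
      Its output can be refined to a $1+\veps$ approximation with $k$ centers
      in time $d\cdot\exp((\log(n)/\veps)^{\cO(1)})$, whereas earlier schemes are exponential in $k$.
      So, unlike $k$-means, the problem is not APX-hard
      unless NP has randomized quasi-polynomial time algorithms.
  \end{itemize}
  Both results also hold for powers of an arbitrary metric with a finite set of candidate centers.
\end{abstract}

\section{Introduction}

Suppose $n$ points $X$ are to be clustered around $k$ centers $C$,
and each point may divide its membership among the centers.
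Given a metric $D$, an exponent $p\geq1$, and a \emph{fuzzifier} $m>1$, the cost of $C$ is
\begin{equation}
  \label{eq:cost}
  \phi(C)
  \ := \ \sum_{x\in X}\ \min_{\substack{u\geq0\\ \sum_c u_c=1}}\ \sum_{c\in C}u_c^m D(x,c)^p
  \ = \ \sum_{x\in X}\Big(\sum_{c\in C}D(x,c)^{-p/(m-1)}\Big)^{-(m-1)} \,,
\end{equation}
where the equality is H\"older's inequality.
Squared Euclidean distance gives the \emph{fuzzy $k$-means} problem of
\citet{dunn1973} and \citet{bezdek1981}.
Up to normalization, this is also the objective of $k$-harmonic means \citep{zhang1999}
and of power $k$-means \citep{xu2019}.

The problem is widely used, but the standard alternating heuristic can return arbitrarily poor
solutions, and the known approximation schemes take time exponential in $k$ \citep{bbb2016,bbb2018}.
Algorithms for $k$-means do not transfer directly either.
Placing $j$ centers rather than one at the mean of a cluster leaves its $k$-means cost unchanged,
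but divides its fuzzy cost by $j^{m-1}$.
\citet{bbb2018} asked whether there is an efficient constant-factor approximation,
and whether an approximation scheme for general $k$ and $d$ can be ruled out,
as it was for $k$-means \citep{awasthi2015}.

The starting point here is the bi-criteria analysis of \citet{hsu2016}.
By supermodularity, the gains from adding the individual centers of a reference solution
sum to at least the current excess cost, so a greedy choice recovers a $1/k$ fraction of that excess.
Moreover, a small candidate set, made of data points or of means of a few data points,
contains a good reference solution.
For $k$-means this gives approximation factor $1+\veps$ with $\cO(k\log(1/\veps))$ centers.

To end with exactly $k$ centers, this paper applies the same inequality only to those reference
centers that have no counterpart in the current solution, and treats the others by swaps.
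Let $s$ be the number of centers that must be given up before the optimal cost more than doubles.
The greedy phase then overshoots by $\cO(s)$ centers, rather than $\cO(k)$.
A covering argument shows that each of these can be deleted at a factor $1+\cO(1/s)$ in cost,
so the total loss is a constant factor.

\paragraph{Results for fuzzy $k$-means.}
Here the centers range over $\bbR^d$, and $D(x,c)^p=\|x-c\|_2^2$.
\begin{itemize}[leftmargin=*]
  \item
    With the data points as candidates, the greedy method gives a constant-factor approximation
    in polynomial time (cf.~Theorem~\ref{thm:euclid}).
    The constant depends only on $m$; it is very large, and has not been optimized.
    The fuzzy and hard costs differ by a factor of at most $k^{m-1}$ \citep{bbb2016},
    so the previous best factor was $\cO(k^{m-1})$, through a $k$-means algorithm such as that of
    \citet{kanungo2004}.
    Seeding methods give $\cO(k\log k)$ when $m=2$ \citep{liu2021}.
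  \item
    With means of $\cO(1/\veps)$ data points as candidates, factor $1+\veps$ is achieved in time
    $d\cdot\exp((\log(n)/\veps)^{\cO(1)})$ for all $k$ (cf.~Theorem~\ref{thm:euclid}).
    In comparison, the scheme of \citet{bbb2018} has the term $(\log n)^{\mathrm{poly}(k,1/\veps)}$
    in its running time.
    Thus the hardness of approximating $k$-means has no analogue for fixed $m>1$,
    unless NP has randomized quasi-polynomial time algorithms.
    Whether factor $1+\veps$ is possible in polynomial time is not resolved here.
\end{itemize}

\paragraph{Results for generalized fuzzy $k$-medians.}
Here $D$ is any metric, $p\geq1$, and centers are drawn, with repetition allowed, from a finite set $Y$.
\begin{itemize}[leftmargin=*]
  \item
    A constant factor is again achieved in polynomial time, even with weighted points
    (cf.~Theorem~\ref{thm:const}).
  \item
    Factor $1+\veps$ is again achieved in quasi-polynomial time (cf.~Theorem~\ref{thm:scheme}).
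    No assumption on dimension is needed.
    The reason is that many centers at comparable distances from a point affect its cost only through
    an average, which a small sample can estimate.
\end{itemize}

\paragraph{Related works.}
\citet{huleihel2021} study fuzzy $k$-means with the help of a similarity oracle.
Several tools below are adapted from hard clustering.
Add, swap, and drop moves are standard in facility location \citep{arya2004},
and \citet{chrobak2006} analyzed greedy deletion for $k$-medians.
Pairs of isolated nearby centers appear in the work of \citet{cohenaddad2016},
and \citet{fichtenberger2021} relate the number of unpaired centers to the number that can be spared.
Those arguments reassign each point to one center, which for \eqref{eq:cost} can lose a factor $k^{m-1}$.
They are replaced here by Lemmas~\ref{lem:backward} and~\ref{lem:unmatched},
which compare counts of centers at all radii through the Vitali covering lemma.

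The approximation scheme is a dynamic program over a random hierarchy, in the style of \citet{arora1998}.
It uses the partitions of \citet{calinescu2001} and \citet{fakcharoenphol2003},
and its states are merge-and-reduce summaries \citep{harpeled2004}, here of the centers rather than the data.
The use of a constant-factor solution to repair badly cut points follows \citet{cohenaddad2021}.
Means of small samples go back to \citet{inaba1994}, and were used for fuzzy $k$-means by \citet{bbb2016}.

\paragraph{Organization.}
Section~\ref{sec:greedy} gives the greedy method and its analysis.
Section~\ref{sec:gkm} derives the approximation guarantees, first for general metrics and then for $\bbR^d$.
Elementary tools and two routine proofs are in the appendices.

\paragraph{Notation.}
Write $[k]:=\{1,\dotsc,k\}$ and $[t]_+:=\max\{0,t\}$.
The parameters $p$ and $m$ are fixed, and constants, including those in $\cO(\cdot)$, depend only on them.
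Set $\theta:=m-1$ and $\beta:=p/\theta$.
Collections of centers are multisets, whose copies count as distinct elements;
$C+c$ and $C-c$ denote insertion and deletion.
The \emph{potential} and the \emph{soft distance} of a point $z$ are
\[
  V_C(z) \ := \ \sum_{c\in C}D(z,c)^{-\beta} \,,
  \qquad
  \rho_C(z) \ := \ V_C(z)^{-1/\beta} \,,
\]
with $0^{-\beta}=\infty$ and $\rho_\emptyset=\infty$.
Thus $x$ has cost $\rho_C(x)^p=V_C(x)^{-\theta}$.
Note that $\rho_C(z)\leq D(z,C):=\min_{c\in C}D(z,c)$, and that $\rho_C$ is $1$-Lipschitz
(cf.~Lemma~\ref{lem:basic}).
If $\rho_C(z)>0$, the \emph{share} of $c\in C$ at $z$ is $D(z,c)^{-\beta}/V_C(z)$; shares sum to one.
Let $\nu_C(z,R)$ count the elements of $C$ within distance $R$ of $z$.
The \emph{isolation} and the \emph{loss} of $c\in C$ are
\[
  r_C(c) \ := \ \rho_{C-c}(c) \,,
  \qquad
  \Delta_C(c) \ := \ \phi(C-c)-\phi(C) \,.
\]
Let $\opt_j$ be the least cost of $j$ centers from $Y$, with $\opt_0=\infty$ and $\opt:=\opt_k$.
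The case $\opt=0$ is easy to recognize and solve, so assume $\opt>0$.
The input size is $N:=n+|Y|+k$.
Running times count arithmetic operations, including the taking of fixed powers.

\section{Greedy method}
\label{sec:greedy}

Figure~\ref{fig:alg} shows the method.
Its forward phase charges a price $\lambda$ per center and ignores the budget $k$,
which the backward phase then restores.

\begin{figure}[t]
  \begin{framed}
    {\centering\textbf{Algorithm} \greedy\par}
    \begin{itemize}[leftmargin=*,itemsep=0ex]
      \item[] \textbf{Input}: points $X$, candidates $Y$, $k$ initial centers $C_0$, price $\lambda>0$.
      \item[] \textbf{Forward phase}: set $G:=C_0$.
        While one of these moves applies for some $c\in Y$ and $g\in G$, make it.
        \begin{itemize}[itemsep=0ex]
          \item[$\bullet$] Add $c$ if $\phi(G+c)\leq\phi(G)-2\lambda$.
          \item[$\bullet$] Swap $g$ for $c$ if $\phi(G-g+c)\leq\phi(G)-\lambda/k$.
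          \item[$\bullet$] Drop $g$ if $\phi(G-g)\leq\phi(G)+\lambda/2$.
        \end{itemize}
      \item[] \textbf{Backward phase}: while $|G|>k$, delete a center of least loss.
      \item[] \textbf{Output}: $G$, padded with arbitrary candidates if $|G|<k$.
    \end{itemize}
    \vspace{-3mm}
  \end{framed}
  \caption{Forward-backward greedy algorithm.}
  \label{fig:alg}
\end{figure}

\begin{theorem}
  \label{thm:greedy}
  There are constants $c_0,\alpha_0>0$ such that the following holds
  for every $Z\geq\opt$ and every $C_0$ with $k$ centers.
  For at least one price $\lambda\in\{c_0Z/j : j\in[k]\}$,
  the output of \greedy\ has cost at most $\alpha_0Z$.
\end{theorem}

The proof compares $G$ with a reference solution $A$; both are nonempty multisets of candidates throughout.
It uses the constants
\[
  \kappa_1:=2^{2p+\theta}, \quad
  \kappa_2:=2^p\kappa_1, \quad
  K:=64\kappa_2, \quad
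  Q:=(3K)^{1/\beta}, \quad
  \tau:=\frac1{12p}, \quad
  \kappa_3:=2\kappa_1\Big(\frac Q\tau\Big)^p .
\]

\subsection{Backward steps}

A center is cheap to delete, on average, unless $A$ serves its location much better than the rest of $G$ does.

\begin{lemma}
  \label{lem:losses}
  For $\sigma\in(0,1]$,
  \[
    \sum_{g\in G:\ \rho_A(g)\geq\sigma r_G(g)}\Delta_G(g)
    \ \leq \ \kappa_1\sigma^{-p}\big(\phi(G)+\phi(A)\big) \,.
  \]
\end{lemma}
\begin{proof}
  Fix $x\in X$, and suppose first that $\rho_G(x)>0$.
  Deleting a center of share $u\leq1/2$ raises the cost of $x$ by
  $((1-u)^{-\theta}-1)\rho_G(x)^p\leq2^{\theta+1}u\,\rho_G(x)^p$, by convexity in $u$.
  These increases sum to at most $2^{\theta+1}\rho_G(x)^p$.
  At most one center $g$ has a larger share, and it satisfies $D(x,g)\leq2^{1/\beta}\rho_G(x)$.
  If instead $\rho_G(x)=0$, then at most one deletion affects the cost of $x$,
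  and the deleted center $g$ satisfies the same inequality.

  If this exceptional $g$ occurs in the sum, then two uses of the Lipschitz property give
  \[
    \rho_{G-g}(x)
    \ \leq \ D(x,g)+r_G(g)
    \ \leq \ D(x,g)+\frac{D(x,g)+\rho_A(x)}{\sigma}
    \ \leq \ \frac{2^{1+1/\beta}\rho_G(x)+\rho_A(x)}{\sigma} \,.
  \]
  The $p$-th power is at most $2^{2p+\theta-1}\sigma^{-p}(\rho_G(x)^p+\rho_A(x)^p)$.
  Since $2^{\theta+1}\leq2^{2p+\theta-1}$, summing over $x$ gives the claim.
\end{proof}

For $\sigma=1/2$, at most $|A|$ centers are missing from this sum, which gives the next bound.

\begin{lemma}
  \label{lem:backward}
  If $|G|>|A|$, then a center $g\in G$ of least loss satisfies
  \[
    \Delta_G(g)\leq\frac{\kappa_2(\phi(G)+\phi(A))}{|G|-|A|} \,,
    \quad\text{and so}\quad
    \phi(G-g)+\phi(A)\leq\Big(1+\frac{\kappa_2}{|G|-|A|}\Big)\big(\phi(G)+\phi(A)\big) \,.
  \]
\end{lemma}
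\begin{proof}
  Let $P:=\{g\in G:\rho_A(g)<r_G(g)/2\}$.
  Each $g\in P$ has a radius $R$ with $\nu_A(g,R)\geq\nu_G(g,2R)$.
  Otherwise, since the counts are integers, $\nu_A(g,R)\leq\nu_{G-g}(g,2R)$ for all $R$.
  The integral formula of Lemma~\ref{lem:basic} would then give $V_A(g)\leq2^\beta V_{G-g}(g)$,
  that is, $\rho_A(g)\geq r_G(g)/2$.

  Hence $|P|\leq|A|$ by the covering lemma (Lemma~\ref{lem:cover}).
  At least $|G|-|A|$ centers lie outside $P$,
  and by Lemma~\ref{lem:losses} their losses sum to at most $\kappa_2(\phi(G)+\phi(A))$.
\end{proof}

\subsection{Forward steps}

Say that $a\in A$ is \emph{matched} to $G$ if
\[
  D(a,G) \ \leq \ Q\rho_G(a) \ < \ \tau\,r_A(a) \,.
\]
Its \emph{partner} $\pi(a)$ is then a nearest center in $G$.
Let $M$ and $U$ be the matched and unmatched parts of $A$.
Since $r_A(a)\leq D(a,a')$ for each $a'\in A-a$, a matched $a$ satisfies
\begin{equation}
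  \label{eq:partner}
  D(a,\pi(a)) \ < \ \tau D(a,a') \qquad\text{for all } a'\in A-a \,.
\end{equation}
In particular, distinct matched centers have distinct partners.
Say that $x$ is \emph{close} to $a\in M$ if $D(x,a)<r_A(a)/4$, and set $\gamma:=4\tau=1/(3p)$.
Note that $(1-\gamma)^{-p}\leq3/2$ and $(1+\gamma)^p\leq2$.

\begin{lemma}
  \label{lem:close}
  Consider any $x\in X$.
  \begin{enumerate}
    \item $x$ is close to at most one $a\in M$, and then $D(x,a)\leq2^{1/\beta}\rho_A(x)$.
    \item If $x$ is not close to $a\in M$, then $D(x,a)>0$ and $|D(x,\pi(a))-D(x,a)|\leq\gamma D(x,a)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $x$ were close to both $a$ and $a'$, then $D(a,a')<(r_A(a)+r_A(a'))/4\leq D(a,a')/2$, which is absurd.
  If $x$ is close to $a$, then $\rho_{A-a}(x)\geq r_A(a)-D(x,a)\geq D(x,a)$, so $V_A(x)\leq2D(x,a)^{-\beta}$.
  For the second part, $D(a,\pi(a))<\tau r_A(a)\leq\gamma D(x,a)$.
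\end{proof}

The next lemma is the greedy inequality, with additions used only for the unmatched centers.

\begin{lemma}
  \label{lem:forward}
  For any $G$ and $A$,
  \[
    \sum_{a\in U}\big(\phi(G)-\phi(G+a)\big)
    +\sum_{a\in M}\big(\phi(G)-\phi(G-\pi(a)+a)\big)
    \ \geq \ \frac{\phi(G)}2-2^{\theta+1}\phi(A) \,.
  \]
\end{lemma}
\begin{proof}
  It suffices to prove the inequality for the cost of a single point $x$.
  First consider the swap for some $a\in M$ to which $x$ is not close.
  If $\rho_G(x)=0$, the cost of $x$ stays zero, because $D(x,\pi(a))>0$.
  Otherwise let $u$ be the share of $\pi(a)$ at $x$.
  By Lemma~\ref{lem:close}, the swap multiplies the potential by at least $1-u+u(1-\gamma)^\beta$.
  Since $v\mapsto v^{-\theta}$ is convex, it multiplies the cost by at most
  $1-u+u(1-\gamma)^{-p}\leq1+u/2$.
  Partners are distinct, so these swaps together lose at most $\rho_G(x)^p/2$.

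  It remains to find a gain of $\rho_G(x)^p-2^{\theta+1}\rho_A(x)^p$ in the other terms.
  If $x$ is close to some $a\in M$, then its cost after that swap is at most
  $D(x,a)^p\leq2^\theta\rho_A(x)^p$, and the additions have nonnegative gains.
  Otherwise, the partners together with $U$ show that $V_{G+U}(x)\geq(1+\gamma)^{-\beta}V_A(x)$.
  By supermodularity (Lemma~\ref{lem:basic}), the additions then gain at least
  \[
    \rho_G(x)^p-\rho_{G+U}(x)^p \ \geq \ \rho_G(x)^p-2\rho_A(x)^p \,. \qedhere
  \]
\end{proof}

This is useful when $U$ is small, which is the case if no reference center is cheap to delete.

\begin{lemma}
  \label{lem:unmatched}
  If $\Delta_A(a)\geq\Lambda>0$ for all $a\in A$, then
  \[
    |U| \ \leq \ \kappa_3\,\frac{\phi(G)+\phi(A)}{\Lambda}+\frac2K\big[|G|-|A|\big]_+ \,.
  \]
\end{lemma}
\begin{proof}
  Let $U_1:=\{a\in A:Q\rho_G(a)\geq\tau r_A(a)\}$ and $U_2:=U\setminus U_1$.
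  Lemma~\ref{lem:losses}, with the roles of $G$ and $A$ exchanged and $\sigma=\tau/Q$,
  gives $|U_1|\leq\kappa_3(\phi(G)+\phi(A))/(2\Lambda)$.

  Let $G'$ consist of the centers of $G$ that are not partners, so $|G'|=|G|-|A|+|U|$.
  Fix $a\in U_2$, and write $\rho:=\rho_G(a)$ and $r:=r_A(a)$.
  Then $Q\rho<\tau r$ and $D(a,G)>Q\rho$, and the latter forces $\rho>0$.
  The claim is that $\nu_{G'}(a,R)\geq K\nu_A(a,2R)$ for some $R$.
  If not, then for all $R$,
  \[
    \nu_{G'}(a,R) \ \leq \ K\cdot\mathbf{1}[R\geq D(a,G)]+K\nu_{A-a}(a,2R) \,,
  \]
  and integrating gives $V_{G'}(a)\leq KD(a,G)^{-\beta}+K2^\beta r^{-\beta}$.
  By \eqref{eq:partner}, each $a'\in M$ has $D(a,\pi(a'))\geq D(a,a')/2$,
  so the partners contribute at most $2^\beta r^{-\beta}$ to $V_G(a)$.
  Since $2\tau\leq1$ and $Q^\beta=3K$,
  \[
    \rho^{-\beta}
    \ = \ V_G(a)
    \ \leq \ KD(a,G)^{-\beta}+(K+1)2^\beta r^{-\beta}
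    \ < \ \frac{2K+1}{3K}\,\rho^{-\beta} \,,
  \]
  a contradiction.

  Lemma~\ref{lem:cover} now gives $|U_2|\leq|G'|/K\leq[|G|-|A|]_+/K+|U|/2$.
  Add the bound on $|U_1|$ and rearrange.
\end{proof}

\subsection{Choosing the reference solution}

Given $Z\geq\opt$, define the \emph{slack} $s\in[k]$ as the least positive integer with $\opt_{k-s}>2Z$.
Thus there is a solution $A^-$ with
\begin{equation}
  \label{eq:small}
  |A^-|=k-s+1 \qquad\text{and}\qquad \phi(A^-)\leq2Z \,.
\end{equation}

\begin{lemma}
  \label{lem:reference}
  Suppose $|A_0|\leq k$, $\Lambda>0$, and $\phi(A_0)+s\Lambda\leq2Z$.
  Then some $A\subseteq A_0$ has $|A|>k-s$, cost $\phi(A)\leq\phi(A_0)+s\Lambda$,
  and $\Delta_A(a)\geq\Lambda$ for all $a\in A$.
\end{lemma}
\begin{proof}
  Delete centers of loss below $\Lambda$ for as long as possible.
  After $j\leq s$ deletions the cost is at most $2Z$, so more than $k-s$ centers remain.
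  In particular, fewer than $s$ deletions occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
  Set $\Lambda:=Z/s$ and $c_0:=1/(16\kappa_3)$, and consider the price $\lambda:=c_0\Lambda$.
  Apply Lemma~\ref{lem:reference} to an optimal solution to obtain $A$, with $\phi(A)\leq2Z$.
  Every forward move lowers $\phi(G)+\lambda|G|$ by at least $\lambda/(2k)$, so the forward phase ends.
  Let $G$ be its result, and put $S:=\phi(G)+\phi(A)$.

  No center can be dropped, so Lemma~\ref{lem:backward} gives
  \begin{equation}
    \label{eq:surplus}
    \big[|G|-|A|\big]_+ \ \leq \ 2\kappa_2S/\lambda \,.
  \end{equation}
  No addition or swap applies either, and $|M|\leq k$.
  By Lemmas~\ref{lem:forward} and~\ref{lem:unmatched} and by \eqref{eq:surplus},
  \[
    \frac{\phi(G)}2-2^{\theta+1}\phi(A)
    \ \leq \ \lambda+2\lambda|U|
    \ \leq \ \lambda+\frac{2\kappa_3\lambda}{\Lambda}S+\frac{8\kappa_2}{K}S
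    \ = \ \lambda+\frac S4 \,.
  \]
  Since $\lambda\leq Z$, it follows that $\phi(G)\leq(2^{\theta+4}+6)Z$.
  Then \eqref{eq:surplus} gives $|G|\leq k+\kappa_4s$, where $\kappa_4:=32\kappa_2\kappa_3(2^{\theta+4}+8)$.

  For the backward phase, apply Lemma~\ref{lem:backward} with the reference $A^-$ from \eqref{eq:small}.
  Whenever more than $k$ centers remain, their number exceeds $|A^-|$ by at least $s$.
  The output therefore costs at most
  \[
    \Big(1+\frac{\kappa_2}{s}\Big)^{\kappa_4s}\big(\phi(G)+\phi(A^-)\big)
    \ \leq \ e^{\kappa_2\kappa_4}(2^{\theta+4}+8)Z
    \ =: \ \alpha_0Z \,. \qedhere
  \]
\end{proof}

\paragraph{Connection to supermodular optimization.}
When no center is matched, Lemma~\ref{lem:forward} is, up to constants, the inequality behind the
recurrence of \citet{hsu2016}, which derives from \citet{nemhauser1978}.
That case uses no metric structure.
The triangle inequality is what permits the swaps and the deletions,
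and it is needed: without it, deciding whether $k$ centers can achieve zero cost is the set cover problem.

\section{Generalized fuzzy $k$-medians problems}
\label{sec:gkm}

Theorem~\ref{thm:greedy} needs a target $Z$, which can be found by repeated halving.

\begin{theorem}
  \label{thm:const}
  There is a constant $\alpha$ and a deterministic polynomial-time algorithm
  that returns $k$ centers from $Y$ of cost at most $\alpha\cdot\opt$.
  The same holds if the points of $X$ carry arbitrary positive weights.
\end{theorem}
\begin{proof}
  Start with $k$ copies of a nearest candidate for each data point.
  These $nk$ centers give each point at least as much potential as any $k$ candidates do,
  so their cost is at most $\opt$.
  Run the backward phase on them.
  By Lemma~\ref{lem:backward} with an optimal reference, the resulting $k$ centers $C$ satisfy
  \[
    \phi(C) \ \leq \ 2\,\opt\prod_{i=1}^{nk}\Big(1+\frac{\kappa_2}{i}\Big) \ \leq \ 2(enk)^{\kappa_2}\opt \,.
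  \]
  Now repeat the following stage.
  Set $Z:=\phi(C)/(2\alpha_0)$, and run \greedy\ from $C$ with each of the $k$ prices in
  Theorem~\ref{thm:greedy}.
  If some output has cost at most $\phi(C)/2$, it replaces $C$; otherwise stop.
  Upon stopping, Theorem~\ref{thm:greedy} implies $Z<\opt$, so $\alpha:=2\alpha_0$ works.

  There are $\cO(\log N)$ stages.
  Each run starts with $\phi(C)+\lambda k=\cO(k\lambda)$,
  so it makes $\cO(k^2)$ forward moves and holds $\cO(k)$ centers at all times.
  Lastly, all bounds on costs were sums of bounds for single points, so weights change nothing.
\end{proof}

\subsection{Approximation ratios close to one}
\label{sec:scheme}

The greedy solution can be used to guide a quasi-polynomial search.

\begin{theorem}
  \label{thm:scheme}
  Given $\veps\in(0,1)$, a randomized algorithm running in time $\exp((\log(N)/\veps)^{\cO(1)})$
  returns $k$ centers from $Y$ whose cost is at most $(1+\veps)\opt$ with probability at least $3/4$.
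\end{theorem}

It suffices to achieve $1+\cO(\veps)$ for $\veps$ below a small constant.
By Lemma~\ref{lem:aspect}, all nonzero distances may be assumed to lie in an interval $[h,H]$
with $H/h\leq(N/\veps)^{\cO(1)}$.
Let $L$ be the solution given by Theorem~\ref{thm:const}.

A dynamic program will handle most points, and the remaining ones will be protected
by committing in advance to a small random part $F$ of $L$.
The first step shows that a near-optimal solution has room for $F$.

\begin{lemma}
  \label{lem:exchange}
  There is a constant $c_1\in(0,1)$ and a solution $A$ with $\phi(A)\leq(1+\cO(\veps))\opt$
  such that the following holds with $q:=c_1\veps^2$.
  Let $F\subseteq L$ be random, containing each center with probability at most $2q$,
  with arbitrary dependence.
  Then there is a multiset of candidates $A_F\supseteq F$ with $\Pr[|A_F|\leq k]\geq9/10$ and
  \[
    \rho_{A_F}(x)^p \ \leq \ \rho_A(x)^p+\cO(\xi_x)\big(\rho_A(x)^p+\rho_L(x)^p\big)
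    \qquad\text{for all } x\in X \,,
  \]
  where the random variables $\xi_x\in[0,1]$ satisfy $\bbE\xi_x\leq4q$.
\end{lemma}
\begin{proof}
  Let $s$ be the slack for $Z=\opt$, and set $j:=\lfloor\veps s\rfloor$.
  Make $j$ backward steps from an optimal solution, and call the result $A_0$.
  Before each step, the size exceeds that of $A^-$ in \eqref{eq:small} by at least $s-j\geq s/2$.
  Lemma~\ref{lem:backward} therefore gives
  \[
    \phi(A_0) \ \leq \ \opt+(e^{2\kappa_2\veps}-1)(\opt+\phi(A^-)) \ = \ (1+\cO(\veps))\opt \,.
  \]
  Apply Lemma~\ref{lem:reference} with $\Lambda:=\veps\,\opt/s$ to obtain $A$,
  with $k-s<|A|\leq k-j$ and the required cost.

  Match $A$ to $L$.
  Lemma~\ref{lem:unmatched} gives $|U|=\cO(s/\veps)$,
  so only $k-|A|+|U|=\cO(s/\veps)$ centers of $L$ are not partners.
  To form $A_F$, replace each matched $a$ with $\pi(a)\in F$ by its partner,
  and add the centers of $F$ that are not partners.
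  The size can exceed $k$ only if at least $j+1>\veps s$ centers are added.
  By Markov's inequality this has probability $\cO(q/\veps^2)$, which is at most $1/10$ for small $c_1$.

  Fix $x$.
  If $x$ is close to a replaced center $a$, set $\xi_x:=1$.
  In this case, by the definition of matching and Lemma~\ref{lem:close},
  \[
    \rho_{A_F}(x)
    \ \leq \ D(x,a)+Q\rho_L(a)
    \ \leq \ (1+Q)D(x,a)+Q\rho_L(x)
    \ = \ \cO(\rho_A(x)+\rho_L(x)) \,.
  \]
  Suppose instead that $x$ is close to no replaced center.
  If $\rho_A(x)=0$, then the cost of $x$ stays zero by Lemma~\ref{lem:close}; set $\xi_x:=0$.
  If $\rho_A(x)>0$, let $\xi_x$ be the total share at $x$ of the replaced centers of $A$.
  The potential is multiplied by at least $1-\xi_x+\xi_x(1+\gamma)^{-\beta}$,
  so by convexity the cost is multiplied by at most $1+\xi_x$.
  The two cases each contribute at most $2q$ to $\bbE\xi_x$.
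\end{proof}

Next consider a rooted binary tree whose leaves are the distinct points of $X\cup Y$,
and identify each node with its set of leaves.
Given $\Gamma\geq1$, call a point $z$ \emph{remote} from a node $v$ if
\[
  z\notin v
  \qquad\text{and}\qquad
  \max_{y\in v}D(z,y) \ \leq \ \Gamma\min_{y\in v}D(z,y) \,.
\]
Call $z$ \emph{good} if it is remote from the sibling of every non-root node that contains it,
and \emph{bad} otherwise.
The following standard construction is proved in Appendix~\ref{app:deferred}.

\begin{lemma}
  \label{lem:tree}
  Given $\delta\in(0,1)$, a tree of depth at most $J=\cO(\log^2(N/\veps))$ can be sampled in polynomial time
  so that each point is bad with probability at most $\delta$, where $\Gamma=\cO(\log^2(N/\veps)/\delta)$.
\end{lemma}

Costs supported on good points can be minimized almost exactly.

\begin{lemma}
  \label{lem:dp}
  Let such a tree be given, along with a multiset $F$ of at most $k$ candidates
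  and an objective $\psi(C)=\sum_zw_z\rho_C(z)^p$, where $z$ ranges over some good points and $w_z>0$.
  In time $\exp((\Gamma\log(N)/\veps)^{\cO(1)})$, the objective can be minimized to within a factor
  $e^{2\theta\veps}$ over all multisets of candidates $C\supseteq F$ with $|C|\leq k$.
\end{lemma}
\begin{proof}
  Set $\eta:=\veps/J$ and $b:=\lceil2\Gamma^{2\beta}\eta^{-2}\ln(4N)\rceil$.
  A \emph{sketch} at a node $v$ is either the zero measure,
  or a measure that spreads a total mass in $[k]$ evenly over a sequence of $b$ points of $Y\cap v$.
  Write $V_\mu(z):=\sum_y\mu(y)D(z,y)^{-\beta}$.
  Sketches $\mu,\mu',\mu''$ at a node $v$ and its two children are \emph{consistent}
  if $\mu$ and $\mu'+\mu''$ have equal mass and
  \[
    e^{-\eta}V_{\mu'+\mu''}(z) \ \leq \ V_\mu(z) \ \leq \ e^{\eta}V_{\mu'+\mu''}(z)
    \qquad\text{for every $z$ remote from $v$.}
  \]
  A consistent $\mu$ exists whenever $\mu'+\mu''$ has mass at most $k$.
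  This is trivial for zero mass; otherwise draw $b$ independent points proportionally to $\mu'+\mu''$.
  For a remote $z$, the values $D(z,y)^{-\beta}$ with $y\in v$ differ by a factor of at most $\Gamma^\beta$.
  By Hoeffding's inequality, their sample mean has relative error above $\eta/2$ with probability at most
  $2\exp(-b\eta^2/(2\Gamma^{2\beta}))\leq1/(2N)$, and a union bound over $z$ applies.

  A \emph{labeling} assigns a sketch $\mu_v$ to each node $v$, consistently at each internal node,
  with root mass at most $k-|F|$.
  Its leaf sketches form a multiset $C'$ of at most $k-|F|$ candidates,
  and by the previous paragraph every such multiset arises from some labeling.
  A point remote from $v$ is also remote from the descendants of $v$.
  So, by induction, $V_{\mu_v}(z)$ is within a factor $e^{\veps}$ of the potential due to the centers of $C'$
  in $v$, for every $z$ remote from $v$.

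  The leaf $\{z\}$ and the siblings $v_1,v_2,\dotsc$ of the nodes on its root path partition the points.
  Hence, for good $z$,
  \[
    \widehat V(z) \ := \ V_F(z)+V_{\mu_{\{z\}}}(z)+\sum_iV_{\mu_{v_i}}(z)
  \]
  is within a factor $e^\veps$ of $V_{F+C'}(z)$.
  It follows that $\sum_zw_z\widehat V(z)^{-\theta}$ is within a factor $e^{\theta\veps}$ of $\psi(F+C')$,
  and it suffices to minimize this estimate over labelings.

  Let $\mathcal{L}$ list the sketches at the siblings of $v$ and of its ancestors.
  Let $\val(v,\mu,\mathcal{L})$ be the least estimated cost of the points in $v$,
  over consistent assignments to its subtree with $\mu_v=\mu$.
  At a leaf this is computed directly, and at a node with children $v',v''$,
  \[
    \val(v,\mu,\mathcal{L})
    \ = \ \min_{\mu',\mu''\text{ consistent with }\mu}
    \val(v',\mu',(\mathcal{L},\mu''))+\val(v'',\mu'',(\mathcal{L},\mu')) \,.
  \]
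  Each node has at most $(k+1)N^b$ sketches, and each list has length at most $J$,
  so the table is filled in time $N^{\cO(bJ)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
  Take $q$ and $A$ from Lemma~\ref{lem:exchange}; the algorithm uses only $q$.
  Set $W:=8\ln(20n)/q$ and $\delta:=qW^{-\theta}\leq q$, and sample the tree of Lemma~\ref{lem:tree}.
  Let $F$ contain all centers of $L$ located at bad points,
  and also each center of $L$ independently with probability $q$.
  This $F$ meets the hypothesis of Lemma~\ref{lem:exchange}.

  For $x\in X$, let $\ell_x$ be a nearest center in $L$.
  Call $x$ \emph{near} if $D(x,\ell_x)^p\leq W^\theta\rho_L(x)^p$, and \emph{far} otherwise.
  The algorithm applies Lemma~\ref{lem:dp} to
  \[
    \psi(C) \ := \ \sum_{x\text{ good}}\rho_C(x)^p
    +2^{p-1}\sum_{\substack{x\text{ bad and near}\\ \ell_x\text{ good}}}\rho_C(\ell_x)^p \,,
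  \]
  and pads the result to $k$ centers.
  Since $\Gamma=(\log(N)/\veps)^{\cO(1)}$, the running time is as claimed.

  At a far point $x$, every center of $L$ has share below $1/W$.
  A Chernoff bound for the independent sample gives
  $\Pr[V_F(x)<qV_L(x)/2]\leq e^{-qW/8}=1/(20n)$.
  So with probability at least $19/20$,
  \begin{equation}
    \label{eq:far}
    \rho_F(x)^p \ \leq \ (2/q)^\theta\rho_L(x)^p \ \leq \ W^\theta\rho_L(x)^p
    \qquad\text{for all far $x$.}
  \end{equation}
  The remaining errors are collected in
  \[
    B \ := \ \sum_{x\in X}\big(\xi_x+W^\theta\mathbf{1}[x\text{ bad}]\big)\big(\rho_A(x)^p+\rho_L(x)^p\big) \,.
  \]
  Here $\bbE B\leq5q(\phi(A)+\phi(L))=\cO(\veps^2\opt)$.
  By Markov's inequality and a union bound, with probability at least $3/4$,
  it simultaneously holds that $B=\cO(\veps^2\opt)$, that $|A_F|\leq k$, and that \eqref{eq:far} is satisfied.
  Assume these events.

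  Consider any $C\supseteq F$.
  A bad near point has $\rho_C(x)^p\leq2^{p-1}(W^\theta\rho_L(x)^p+\rho_C(\ell_x)^p)$,
  and the last term vanishes if $\ell_x$ is bad, since then $\ell_x\in F$.
  Bad far points are covered by \eqref{eq:far}.
  Therefore
  \[
    \phi(C) \ \leq \ \psi(C)+\cO(B) \,.
  \]
  In the other direction, Lemma~\ref{lem:exchange} shows that a bad near point has
  \[
    \rho_{A_F}(\ell_x)^p
    \ \leq \ \big(D(x,\ell_x)+\rho_{A_F}(x)\big)^p
    \ = \ \cO(W^\theta)\big(\rho_A(x)^p+\rho_L(x)^p\big) \,.
  \]
  Applying the same lemma to the good points gives $\psi(A_F)\leq\phi(A)+\cO(B)$.
  Since $A_F$ is feasible in Lemma~\ref{lem:dp}, the output $C$ satisfies
  \[
    \phi(C) \ \leq \ e^{2\theta\veps}\psi(A_F)+\cO(B) \ \leq \ (1+\cO(\veps))\opt \,. \qedhere
  \]
\end{proof}

\subsection{Fuzzy $k$-means}

To pass to unrestricted centers in $\bbR^d$, it remains to choose the candidate set.

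\begin{theorem}
  \label{thm:euclid}
  Consider fuzzy $k$-means with a fixed fuzzifier $m>1$, on $n\geq2$ points in $\bbR^d$,
  with $k$ and $d$ arbitrary.
  \begin{enumerate}
    \item
      A deterministic polynomial-time algorithm returns $k$ centers whose cost is at most $2\alpha$ times optimal.
    \item
      Given $\veps\in(0,1)$, a randomized algorithm running in time $d\cdot\exp((\log(n)/\veps)^{\cO(1)})$
      returns $k$ centers whose cost is at most $1+\veps$ times optimal, with probability at least $3/4$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume $k<n$, since otherwise the data points give zero cost.
  Let $Y_t$ be the set of means of $t$-tuples of data points.
  By Lemma~\ref{lem:means}, restricting the centers to $Y_t$ loses a factor of at most $1+1/t$.
  For the first part, apply Theorem~\ref{thm:const} with $Y=Y_1$.
  For the second, apply Theorem~\ref{thm:scheme} with accuracy $\veps/3$ and $Y=Y_{\lceil3/\veps\rceil}$,
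  so that $\log N=\cO(\log(n)/\veps)$.
  The dimension enters only when computing candidates and distances.
\end{proof}

The assumption that $m$ is fixed matters in the second part.
If $m-1\leq\veps/\ln k$, then the fuzzy cost is within a factor $e^\veps$ of the $k$-means cost,
and the hardness result of \citet{awasthi2015} applies.

\appendix

\section{Technical tools}

\begin{lemma}
  \label{lem:basic}
  Let $C$ be a nonempty multiset of centers, and let $z$ be any point.
  \begin{enumerate}
    \item
      If each distance from $z$ to a center of $C$ grows by at most $h\geq0$,
      then $\rho_C(z)$ grows by at most $h$.
      In particular, $\rho_C$ is $1$-Lipschitz.
    \item
      For $t>0$, $\int_0^\infty\beta R^{-\beta-1}\nu_C(z,tR)\,dR=t^\beta V_C(z)$.
    \item
      (Supermodularity.) For any multiset $U$,
      $\rho_C(z)^p-\rho_{C+U}(z)^p\leq\sum_{a\in U}\big(\rho_C(z)^p-\rho_{C+a}(z)^p\big)$.
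  \end{enumerate}
\end{lemma}
\begin{proof}
  For the first part, if $\rho_C(z)=0$, then some distance is zero and becomes at most $h$.
  Otherwise each distance is at least $\rho_C(z)$, so it grows by a factor of at most $1+h/\rho_C(z)$,
  and the soft distance is monotone and homogeneous in the distances.
  The second part follows by integrating one center at a time.
  The third is trivial if $\rho_C(z)=0$.
  Otherwise it holds because $t\mapsto V_C(z)^{-\theta}-(V_C(z)+t)^{-\theta}$ is concave and vanishes at zero,
  and hence is subadditive on $[0,\infty]$.
\end{proof}

\begin{lemma}[Vitali covering]
  \label{lem:cover}
  Let $P$ and $P'$ be finite multisets, and let $t>0$.
  If each $g\in P$ has a radius $R_g\geq0$ with $\nu_{P'}(g,R_g)\geq t\,\nu_P(g,2R_g)$, then $|P|\leq|P'|/t$.
\end{lemma}
\begin{proof}
  Scan $P$ in order of decreasing radius, and select $g$ unless an already selected $g'$ has
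  $D(g,g')\leq2R_{g'}$.
  The selected balls of radius $R_g$ are disjoint, and their doubles cover $P$.
  Summing over the selected $g$ gives $t|P|\leq\sum_gt\,\nu_P(g,2R_g)\leq\sum_g\nu_{P'}(g,R_g)\leq|P'|$.
\end{proof}

\begin{lemma}[After \citealp{inaba1994}]
  \label{lem:means}
  In a fuzzy $k$-means instance, let $C$ be any $k$ centers in $\bbR^d$, and let $t$ be a positive integer.
  Then there are $k$ centers, each the mean of a $t$-tuple of data points,
  whose cost is at most $(1+1/t)\phi(C)$.
\end{lemma}
\begin{proof}
  Fix memberships attaining the minimum in \eqref{eq:cost}.
  For one center $c$, let $w_x$ be the $m$-th power of the membership of $x$ in $c$.
  If all $w_x$ vanish, replace $c$ by any data point.
  Otherwise let $\bar x$ be the $w$-weighted mean,
  and let $\hat c$ be the mean of $t$ independent points drawn proportionally to $w$.
  The bias-variance identity gives
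  \[
    \bbE\sum_xw_x\|x-\hat c\|_2^2
    \ = \ \Big(1+\frac1t\Big)\sum_xw_x\|x-\bar x\|_2^2
    \ \leq \ \Big(1+\frac1t\Big)\sum_xw_x\|x-c\|_2^2 \,.
  \]
  Replace $c$ by an outcome that is no worse than this expectation, and do the same for every center.
  Optimizing the memberships afterwards can only lower the cost.
\end{proof}

\section{Deferred proofs from Section~\ref{sec:scheme}}
\label{app:deferred}

\begin{lemma}
  \label{lem:aspect}
  It suffices to prove Theorem~\ref{thm:scheme} for instances whose nonzero distances
  lie in an interval $[h,H]$ with $H/h\leq(N/\veps)^{\cO(1)}$.
\end{lemma}
\begin{proof}
  Use Theorem~\ref{thm:const} to compute a number $\Phi\in[\opt,\alpha\,\opt]$, and set
  \[
    h \ := \ \veps(\Phi/n)^{1/p} \,,
    \qquad
    H \ := \ (k/\veps)^{1/\beta}(2\Phi)^{1/p} \,.
  \]
  Define $D'(z,z'):=\min\{D(z,z')+h,H\}$ for $z\neq z'$.
  This is a metric with the required range, and primes will denote quantities computed with it.
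  By Lemma~\ref{lem:basic} and Minkowski's inequality,
  $\opt'\leq(\opt^{1/p}+\veps\Phi^{1/p})^p\leq(1+\cO(\veps))\opt$.

  Let $C$ be $k$ centers with $\phi'(C)\leq(1+\cO(\veps))\opt'$, so that $\phi'(C)\leq2\Phi$ for small $\veps$.
  Every $x$ then has $V'_C(x)\geq(2\Phi)^{-1/\theta}$, and therefore
  \[
    V'_C(x) \ \leq \ V_C(x)+kH^{-\beta} \ = \ V_C(x)+\veps(2\Phi)^{-1/\theta} \,,
  \]
  which gives $V_C(x)\geq(1-\veps)V'_C(x)$.
  Hence $\phi(C)\leq(1-\veps)^{-\theta}\phi'(C)\leq(1+\cO(\veps))\opt$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
  Let $H_i:=2^{-i}H$, and let $I=\cO(\log(N/\veps))$ be the first index with $H_I<h$.
  For each $i\in[I]$, form a partition $\mathcal{P}_i$ as in \citet{calinescu2001}.
  That is, draw $R$ uniformly from $[H_i/4,H_i/2]$, order the points at random,
  and assign each point to the first point within distance $R$ of it.
  Every part has diameter at most $H_i$.

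  The ball of radius $r$ around $z$ lies in one part unless the first point $y$ with $D(y,z)\leq R+r$
  has $D(y,z)>R-r$.
  For the $j$-th nearest point $y$ to $z$, this requires $|R-D(y,z)|\leq r$,
  and also that $y$ come first among the $j$ nearest points.
  The probability of both is at most $8r/(jH_i)$.
  Summing over $j$, the ball is cut with probability at most $8r(1+\ln N)/H_i$.

  Let the level-$i$ clusters be the common refinement of $\mathcal{P}_1,\dotsc,\mathcal{P}_i$.
  Level $0$ is the whole set, and level $I$ consists of single points.
  Split each level-$(i-1)$ cluster into its level-$i$ clusters with a balanced binary tree.
  The resulting depth is at most $J:=I\lceil\log_2N\rceil$.

  Set $\Gamma:=16I(1+\ln N)/\delta$, and fix $z$.
  With probability at least $1-\delta$, no $\mathcal{P}_i$ cuts the ball of radius $2H_i/\Gamma$ around $z$.
  In that event, let $v$ be the sibling of a node containing $z$, created while splitting a level-$(i-1)$ cluster.
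  Each $y\in v$ shares that cluster with $z$ but is separated from $z$ by $\mathcal{P}_i$,
  so $2H_i/\Gamma<D(z,y)\leq2H_i$.
  Thus $z$ is remote from every such $v$, meaning it is good.
\end{proof}

\end{document}
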